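\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\sech}{sech}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\theoremstyle{plain}

\begin{document}

\title{Optimal several-disk packings of hyperbolic surfaces of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a new bound on the radius of $k$ equal disks packed in a complete hyperbolic surface of finite area. It is strictly smaller than DeBlois' bound in every case where he did not prove his sharp. For every $k$ and every number of cusps, the new bound is sharp in all but finitely many genera, and the optimal surfaces are made of equilateral triangles, cusped monogons and at most $k-1$ rhombi. For closed surfaces and even $k$ the bound is computed by a Euclidean algorithm. We also find the optimal radius of five disks on a closed orientable surface of any genus.\end{abstract}

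\maketitle

A \textit{$k$-disk packing} of a hyperbolic surface is a collection of $k$ disjoint, embedded, open metric disks of the same radius. Our surfaces are complete, connected and of finite area, and need not be orientable. We write $\chi<0$ for the Euler characteristic and $n\geq 0$ for the number of cusps, so $\chi+n\leq 2$. The subject of this paper is the hyperbolic counterpart of Tammes' problem.

\begin{question}\label{broad} Given $\chi$, $n$ and $k$, what is the largest radius of a $k$-disk packing of a hyperbolic surface with Euler characteristic $\chi$ and $n$ cusps?\end{question}

For $k=1$ the answer is due to Bavard \cite{Bavard} in the closed case, where it follows from B\"or\"oczky's density bound \cite{Bor}, and to DeBlois \cite{DeB_Voronoi} and Gendulphe \cite{Gendulphe} in the cusped case. For general $k$, put
$$\alpha=\alpha(r)=2\sin^{-1}\left(\frac1{2\cosh r}\right),\qquad \beta=\beta(r)=\sin^{-1}\left(\frac1{\cosh r}\right).$$
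Here $\alpha$ is the angle of an equilateral triangle of side $2r$. The angle $\beta$ occurs at each finite vertex of a \textit{horocyclic ideal triangle} with compact side $2r$; such a triangle has one ideal vertex, and two vertices on a horocycle centered there. Gluing its two infinite sides gives a cusped \textit{monogon} with angle $2\beta$. DeBlois \cite[Prop.~1.3]{DeB} proved that the radius of a $k$-disk packing is at most the solution $r^k_{\chi,n}$ of
\begin{equation}\label{old} \big(6(k-\chi)-3n\big)\,\alpha+2n\beta=2\pi k.\end{equation}
He showed that this bound is sharp when $k$ divides both $6\chi$ and $n$. He also showed that it is not sharp in the other closed cases, or for large $k$ when $\chi$ and $n$ are fixed \cite[Theorems 3.4 and 4.4]{DeB}.

DeBlois--Romanelli \cite{DR} extended the bound to surfaces with boundary, and the closed surfaces attaining it have been studied by Girondo and Reyes-Monsalve \cite{Girondo,GR,GR2}. We know of no answer to Question \ref{broad} in the literature when the divisibility condition fails; the introduction to \cite{GR2} records the closed case as open.

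We will answer the question for each $k$ and $n$ in all sufficiently large genera. One more shape is needed. The adjacent angles $\theta$ and $\rho(\theta)$ of a \textit{rhombus} of side $2r$ are related by
\begin{equation}\label{rho}\tan\frac{\rho(\theta)}2=\sech (2r)\,\cot\frac\theta2 .\end{equation}
Our rhombi always have angles in $[\alpha,2\alpha]$, which says that both diagonals have length at least $2r$. A rhombus with angles $\alpha$ and $2\alpha$ is a union of two equilateral triangles, and we call it \textit{degenerate}.

\begin{definition}\label{scheme} Fix $\chi$, $n$ and $k$. A \textit{scheme of radius $r$} consists of $m\geq0$ rhombi of side $2r$ with corners labeled by elements of $\{1,\dots,k\}$, non-negative integers $n_1,\dots,n_k$ with sum $n$, and integers $t_1,\dots,t_k$ of any sign with sum $6(k-\chi)-3n-6m$, such that
\begin{equation}\label{angles} t_v\alpha+2n_v\beta+(\text{sum of the rhombus angles labeled }v)\ \geq\ 2\pi\qquad(1\leq v\leq k).\end{equation}
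It is \textit{exact} if equality holds for every $v$. Let $R^k_{\chi,n}$ be the largest radius of an exact scheme with at most $k-1$ rhombi.\end{definition}

Lemma \ref{extremal} shows that this largest radius exists. A scheme involves no surface and no gluing. Moreover the $t_v$ of an exact scheme with $m<k$ differ by at most $8k+3n$. So $R^k_{\chi,n}$ is determined by a list of systems of $k$ trigonometric equations, and the length of the list is bounded independently of the genus.

\newcommand\Bound{The radius $r$ of a $k$-disk packing of a hyperbolic surface $F$ with Euler characteristic $\chi$ and $n$ cusps satisfies $r\leq R^k_{\chi,n}$. Equality holds if and only if the disk centers are the vertices of a decomposition of $F$ into equilateral triangles, $n$ monogons and at most $k-1$ rhombi, all with side length $2R^k_{\chi,n}$.}
\newtheorem*{BoundThm}{Theorem \ref{bound}}
\begin{BoundThm}\Bound\end{BoundThm}

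Proposition \ref{compare} shows that $R^k_{\chi,n}\leq r^k_{\chi,n}$, with equality only if $k$ divides $6\chi$ and $n$. This answers \cite[Question 0.2]{DeB} in the negative. Our second main result is that the new bound is sharp with no divisibility hypothesis.

\newcommand\Attained{If $-\chi\geq k(7k+2n)$ then some hyperbolic surface with Euler characteristic $\chi$ and $n$ cusps has a $k$-disk packing of radius $R^k_{\chi,n}$. It can be chosen non-orientable, and also orientable if $\chi+n$ is even.}
\newtheorem*{AttainedThm}{Theorem \ref{attained}}
\begin{AttainedThm}\Attained\end{AttainedThm}

For closed surfaces we can often name the best scheme. Suppose that $k$ does not divide $6\chi$, and write $6(k-\chi)=qk+s$ with $0<s<k$. Given $r$, define $\phi(u)=\rho(2\alpha-u)-\alpha$ on $[0,\alpha]$. Start with $(i,j,a,b)=(s,\,k-s,\,(q+1)\alpha-2\pi,\,2\pi-q\alpha)$ and iterate
\begin{equation}\label{euclid}(i,j,a,b)\mapsto\begin{cases}(i,\ j-i,\ a-\phi^{-1}(b),\ b)&\text{if } i<j,\\ (i-j,\ j,\ a,\ b-\phi(a))&\text{if } i>j.\end{cases}\end{equation}
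Say that the iteration \textit{closes up} if $a$ and $b$ lie in $(0,\alpha)$ throughout and $\phi(a)=b$ when $i=j$. Let $E^k_\chi$ be the largest $r$ for which it closes up; this exists by Proposition \ref{greedy}. Let $k_0\geq k_1>\dots>k_{p+1}=0$ be the sequence of remainders in the ordinary Euclidean algorithm for $\{k_0,k_1\}=\{s,k-s\}$, and let $\lambda$ be the sum of the partial quotients of $s/k$.

\newcommand\Closed{Suppose $k$ does not divide $6\chi$. Then $R^k_{\chi,0}\leq E^k_\chi$, with equality if and only if $k_{h-1}\equiv k_{h+1}\pmod 2$ for $1\leq h\leq p$. In particular equality holds for every even $k$. If equality holds and $-\chi\geq(2\lambda+4)k$, then $E^k_\chi$ is attained by a $k$-disk packing of a closed surface with Euler characteristic $\chi$, which can be chosen non-orientable, and also orientable if $\chi$ is even.}
\newtheorem*{ClosedThm}{Theorem \ref{closed}}
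\begin{ClosedThm}\Closed\end{ClosedThm}

The average of $\lambda$ over $0<s<k$ is $O(\log^2k)$, by a theorem of Yao--Knuth \cite{YK}. So for even $k$, Theorem \ref{closed} answers the closed case of Question \ref{broad} for all but $O(k/\log k)$ of any $k$ consecutive values of $\chi$ below $-k\log^3k$. On closed orientable surfaces the first number of disks not covered by \cite{DeB} is five, and Theorem \ref{five} settles this case in every genus.

Several of our tools have precedents. We use DeBlois' Delaunay tessellation \cite{DeB_Delaunay}. Like \cite{DeB_Voronoi} we merge some of its cells, though our rule for doing so is that of Edelsbrunner's dual complex of a union of balls \cite{Edelsbrunner}. Robinson \cite{Robinson} used quadrilaterals alongside triangles to improve Fejes T\'oth's bound on the sphere. The iteration (\ref{euclid}) is a nonlinear relative of the greedy algorithm for minimum entropy couplings \cite{KDVH}. The main new point is that the angles of an arbitrary packing agree with those of a system of rhombi up to an error which further rhombi can absorb.

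Our results leave two parts of Question \ref{broad} open.

\begin{question} Is there a formula like (\ref{euclid}) for $R^k_{\chi,n}$ when $n>0$, or for the odd $k$ that fail the parity condition of Theorem \ref{closed}? The first failure is at $k=7$ and $s\in\{3,4\}$.\end{question}

\begin{question} What is the optimal radius when the genus is small compared to $k$ and $n$? Example \ref{not sharp} shows that $R^k_{\chi,n}$ need not be attained there.\end{question}

\section{From packings to schemes}\label{bounds}

In this section we prove Theorem \ref{bound}. We fix $r$ and write $\ell=2r$ and $\kappa=2\cos\alpha\in(1,2)$. By the law of cosines, $\cosh\ell=\kappa/(2-\kappa)>\kappa$. We also have $\alpha<\beta<3\alpha/2$, since $\sin\beta=2\sin(\alpha/2)$.

\subsection{Rhombi} Define $\rho$ on $(0,2\pi)$ by (\ref{rho}). An isosceles triangle with legs $\ell$ and apex angle $\theta$ has base angles $\rho(\theta)/2$. Differentiating gives
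\begin{equation}\label{rho prime}-\rho'(\theta)=\frac{\sin\rho(\theta)}{\sin\theta}=\frac{\cosh\ell}{1+\sinh^2\ell\,\sin^2(\theta/2)}.\end{equation}
So on $(0,\pi)$, $\rho$ is a decreasing, strictly convex involution, and it exchanges $\alpha$ with $2\alpha$. Also $-\rho'(2\alpha)=1/\kappa$, and $0<-\rho'<1/\kappa$ on $(2\alpha,2\pi-2\alpha)$. It follows that $\phi$ is an increasing, strictly convex bijection of $[0,\alpha]$, with
\begin{equation}\label{phi} u/\kappa<\phi(u)<u\qquad(0<u<\alpha).\end{equation}

A rhombus has angle $2\alpha-u$ at two opposite corners, its \textit{tails}, and angle $\alpha+\phi(u)$ at the other two, its \textit{heads}. We call $u\in[0,\alpha]$ its \textit{weight}. Exchanging the roles of heads and tails replaces $u$ by $\alpha-\phi(u)$. The weight $u_0$ of the square is fixed by this exchange, and $\phi'<1$ on $[0,u_0)$.

In a scheme, let $d_v$ be $t_v$ plus the number of heads labeled $v$ plus twice the number of tails labeled $v$. The conditions of Definition \ref{scheme} become $\sum d_v=6(k-\chi)-3n$ and
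\begin{equation}\label{surplus}\sigma_v\doteq d_v\alpha+2n_v\beta-2\pi-\sum_{\text{tails at }v}u+\sum_{\text{heads at }v}\phi(u)\ \geq\ 0.\end{equation}
We call $\sigma_v$ the \textit{surplus} at $v$. A \textit{transfer} from $v$ to $w$ adds a rhombus with both tails at $v$ and both heads at $w$, keeping all the $d$'s fixed. It lowers $\sigma_v$ by $2u$ and raises $\sigma_w$ by $2\phi(u)>2u/\kappa$.

This suggests the following class of errors. Let $K$ be the set of real vectors $\eps=(\eps_i)$ such that $\sum w_i\eps_i\leq0$ for all choices of $w_i\in[1,\kappa]$. Equivalently,
\begin{equation}\label{cone}(\kappa-1)\sum\eps_i^+\leq-\sum\eps_i,\qquad\text{where }\eps_i^+=\max\{\eps_i,0\}.\end{equation}
In each dimension $K$ is a closed convex cone whose non-zero elements have negative coordinate sum. Membership in $K$ is preserved by inserting zeros and by replacing several coordinates with their sum.

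\subsection{Small triangles} For $x\in[\ell,2\ell]$, let $\omega_x\in[\alpha,\pi]$ be the apex angle of the isosceles triangle with legs $\ell$ and base $x$. Let $L$ be the length with $\omega_L=2\alpha$. Put
$$\theta_x=\min\{\omega_x,2\alpha\},\qquad u_x=2\alpha-\rho(\theta_x),\qquad\text{so that}\quad\phi(u_x)=\theta_x-\alpha.$$
For a triangle with sides $a,b,c\in[\ell,2\ell]$ and opposite angles $A,B,C$, define $\eps=(\eps_A,\eps_B,\eps_C)$ by
\begin{equation}\label{model}A=\alpha+\phi(u_a)-u_b/2-u_c/2+\eps_A\end{equation}
and the two analogous equations.

\begin{lemma}\label{small} If a triangle has all sides at least $\ell$ and circumradius at most $\ell$, then $\eps\in K$. If $\eps=0$ then two sides have length $\ell$ and the third has length at most $L$.\end{lemma}

\begin{proof} Regard $\Phi=(A,B,C)$ as a function of $(a,b,c)$. Put $(x,y,z)=(\cosh a,\cosh b,\cosh c)$ and $N=\sinh b\sinh c\sin A$, which is symmetric by the law of sines. Differentiating the law of cosines gives
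\begin{equation}\label{first}\partial_a\Phi=\frac{(\sinh a,\ -\sinh b\cos C,\ -\sinh c\cos B)}{N}=\frac{(x^2-1,\ z-xy,\ y-xz)}{N\sinh a}.\end{equation}
By symmetry $\partial_bA=-\cot C/\sinh b$, $\partial_cB=-\cot A/\sinh c$ and $\partial_bC=-\cot A/\sinh b$. Differentiating these once more gives the key identity
\begin{equation}\label{second}\partial_b\partial_c\Phi=\frac{\sinh a\sinh b\sinh c}{N^2}\ \partial_a\Phi.\end{equation}
For $w=(w_A,w_B,w_C)\in[1,\kappa]^3$, the sign of $w\cdot\partial_a\Phi$ is that of
$$P=w_A(x^2-1)-y(w_Bx-w_C)-z(w_Cx-w_B).$$
Since $x>\kappa$, $P$ decreases in $y$ and $z$. So if $a$ is a shortest side then $P\leq(x-1)\big(\kappa(x+1)-2x\big)\leq0$, because $x\geq\kappa/(2-\kappa)$. By (\ref{second}), \textit{the mixed derivative of $\Phi$ in two sides is a non-zero element of $K$ whenever the third side is a shortest one.}

From now on let $a\geq b\geq c$. We consider three cases.

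\smallskip\noindent\textbf{Case 1: $a\leq L$.} On the cube $[\ell,L]^3$ we have
$$\eps=\Phi(a,b,c)-\Phi(a,\ell,\ell)-\Phi(\ell,b,\ell)-\Phi(\ell,\ell,c)+2\Phi(\ell,\ell,\ell).$$
Thus $\partial_a\eps$ vanishes at $(a,\ell,\ell)$, and $\eps$ has the same mixed derivatives as $\Phi$. Move from $(a,\ell,\ell)$ to $(a,b,c)$ along $\tau\mapsto(a,\min\{b,\tau\},\min\{c,\tau\})$. Whenever one of the last two sides is growing, the other is a shortest side. Integrating shows that $\partial_a\eps\in K$, and that it is non-zero if $b>\ell$. So the derivative of $\eps$ in a longest side always lies in $K$. Now integrate from $(\ell,\ell,\ell)$ along $\tau\mapsto(\min\{a,\tau\},\min\{b,\tau\},\min\{c,\tau\})$, where only longest sides grow. We get $\eps\in K$, and $\eps\neq0$ if $b>\ell$.

\smallskip\noindent\textbf{Case 2: $a=b>L\geq c$.} Move along $(\tau,\tau,c)$, starting at $\tau=L$. The weights in (\ref{model}) are constant. By (\ref{first}) the derivative of $\eps$ is a positive multiple of $(1,1,-2\cosh\tau)\in K$. With Case 1, this shows that $\eps$ is a non-zero element of $K$. Note that neither case so far has used the circumradius.

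\smallskip\noindent\textbf{Case 3: all other triangles.} Here $a>L$. Join the circumcenter to the vertices, and let $\psi_a,\psi_b,\psi_c$ be the base angles of the three resulting isosceles triangles. We take $\psi_a$ negative if the line through side $a$ separates the circumcenter from the triangle, and likewise for the others. Then $A=\psi_b+\psi_c$, and so on. As the circumradius is at most $\ell$ we have $\psi_a\leq\rho(\omega_a)/2$. So $\delta_a\doteq\rho(\theta_a)/2-\psi_a\geq0$, with strict inequality for a side longer than $L$, and similarly for $b$ and $c$. Equation (\ref{model}) becomes
\begin{equation}\label{delta}\eps_A=2\alpha-\theta_a-\delta_b-\delta_c.\end{equation}
In particular, the coordinate of $\eps$ opposite a side longer than $L$ is non-positive. If $c>L$ then all three are negative and we are done. So assume $c\leq L$ and $a>a_0\doteq\max\{b,L\}$. It suffices to prove $w\cdot\eps<0$ for those $w$ with $w_A=1$, and with $w_B=1$ if $b>L$.

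Fix such a $w$, fix $b$ and $c$, and let the third side vary over $[a_0,a_1]$, where $a_1$ corresponds to the angle $A=(\rho(\omega_b)+\rho(\omega_c))/2$. The given triangle belongs to this family. The function $P$ is a monic quadratic in $x$, and at $x=y$ it is at most $(z-1)(1-y)<0$. So on $[a_0,a_1]$ the derivative of $w\cdot\eps$ vanishes at most once, and can only change from negative to positive. At $a_0$ we have $w\cdot\eps\leq0$ by Cases 1 and 2. It remains to show that $w\cdot\eps<0$ at $a_1$.

At $a_1$ the circumradius is exactly $\ell$, and $b$ and $c$ subtend adjacent central angles $\omega_b$ and $\omega_c$. Hence $\psi_b=\rho(\omega_b)/2$, $\delta_c=0$ and $\psi_a=-\rho(\omega_b+\omega_c)/2$. Since $a_1>L$ we have $2\alpha<\omega_b+\omega_c<2\pi-2\alpha$. Put $D=\alpha-\delta_a-\delta_b$. Then
$$2D=\rho(\max\{2\alpha,\omega_b\})-\rho(\omega_b+\omega_c),\qquad\text{so}\qquad 0<2\kappa D<\theta_b+\theta_c-2\alpha$$
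by (\ref{rho prime}). By (\ref{delta}), $\eps=\big(-\delta_b,\ D+\delta_b-(\theta_b-\alpha),\ D-(\theta_c-\alpha)\big)$. Either $\delta_b=0$ or $w_A=w_B$, so $w\cdot\eps\leq2\kappa D-(\theta_b+\theta_c-2\alpha)<0$.\end{proof}

\subsection{Clusters of large triangles} Let $F$ have a $k$-disk packing of radius $r$. The lifts of the centers to $\mathbb H^2$ are at least $\ell$ apart. We use their Delaunay tessellation; see \cite[Th.~6.23]{DeB_Delaunay}, and \cite[\S1]{DeB} for non-orientable $F$. This is a locally finite, $\pi_1F$-invariant decomposition of $\mathbb H^2$ with finitely many orbits of cells. Each two-cell is the convex hull of the centers on a circle or horocycle that has no centers inside it, and there is one orbit of horocyclic cells for each cusp.

Subdivide the compact cells equivariantly by diagonals, and the horocyclic cells by rays from their vertices to the cusp. By Euler's formula this cuts $F$ into $2(k-\chi)$ triangles. Each has a circumcenter, which is ideal if the triangle is. (Measurements are made in $\mathbb H^2$.) Each compact edge $e$ has a \textit{dual segment} $e^*$ on its perpendicular bisector, joining the circumcenters of the two adjacent triangles. It is a Voronoi edge, or a point if $e$ is a diagonal. The ends of $e^*$ occur along the bisector in the same order as the corresponding sides of $e$. The \textit{kites} obtained by coning each $e^*$ to the two ends of $e$ tile $F$.

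Call a triangle \textit{small} if its circumradius is at most $\ell$, and \textit{large} otherwise. Call an edge $e$ \textit{small} if it is compact and $e^*$ has a point within $\ell$ of the ends of $e$. The sides of a small triangle are small. A small edge $e$ has length in $[\ell,2\ell]$, so $\omega_e$, $\theta_e$ and $u_e$ are defined. A \textit{cluster} is a maximal family of large triangles connected across edges that are not small. Its \textit{boundary sides} are the small sides of its triangles. All triangles at a given cusp lie in one cluster.

\begin{lemma}\label{cluster} Let $H$ be a cluster with $c$ cusps and $t+c$ triangles. Assign each cusp and each boundary side of $H$ to any finite vertex of $H$, and let $n_v$ be the number of cusps assigned to $v$. There are integers $d_v$ with sum $3t$, indexed by the finite vertices of $H$, such that the vector $\eps$ defined by
$$(\text{angle of $H$ at }v)=d_v\alpha+2n_v\beta+\sum_{e\text{ assigned to }v}\phi(u_e)-\sum_{\text{ends at $v$ of boundary sides }e}\frac{u_e}2+\eps_v$$
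lies in $K$. Moreover $\eps=0$ only if $H$ is a monogon of side $\ell$.\end{lemma}

\begin{proof} Let $\Theta$ be the sum of all the angles of $H$. However the $d_v$ are chosen, we have
$$X\doteq-\sum\eps_v=3t\alpha+2c\beta-\sum_e\big(3\alpha-\theta_e-\rho(\theta_e)\big)-\Theta,$$
where $e$ runs over the boundary sides. We will show that
\begin{equation}\label{X}X>\tfrac23(\kappa-1)\alpha t\qquad\text{if }t\geq1.\end{equation}

This proves the lemma when $t\geq1$, as follows. Choose the $d_v$ to minimize $\sum\eps_v^2$, so that any two $\eps_v$ differ by at most $\alpha$. Suppose $H$ has $M$ finite vertices, and $\eps_v>0$ at $j$ of them. Since $\sum\eps_v\leq0$, the mean of the positive coordinates is at most $(M-j)\alpha/M$, so $\sum\eps_v^+\leq j(M-j)\alpha/M$. An edge-connected family of $t+c$ triangles has at most $t+c+2$ vertices, so $M\leq t+2$. Therefore $\sum\eps_v^+\leq2\alpha/3$ if $t=1$, and $\sum\eps_v^+\leq(t+2)\alpha/4\leq t\alpha/2$ if $t\geq2$. Now (\ref{X}) gives (\ref{cone}) with strict inequality.

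\smallskip\noindent\textit{A formula for $X$.} Let $H$ have $f$ compact triangles, $i$ compact edges that are not small, and $\nu$ boundary sides. Put $\chi_H=f-i$. Counting compact sides gives $2f+t+c=2i+\nu$. The $i$ edges connect the $f$ triangles and the $c$ horocyclic cells, so $i\geq f+c-1$. Thus
\begin{equation}\label{counts}\nu=t+c+2\chi_H,\qquad\chi_H\leq1-c.\end{equation}

Let $e$ be a compact side of a triangle $T$, and let $p$ be a point of its bisector, possibly ideal. Let $\psi(p)$ be the base angle of the isosceles triangle with base $e$ and apex $p$, taken positive on the side of $T$. Let $\omega(p)\in[0,2\pi]$ be its apex angle, taken greater than $\pi$ when $\psi(p)<0$. Put
$$G(p)=\omega(p)+2\psi(p)\cosh\ell-\pi.$$
Viewing $e$ from its other side changes the sign of $G$. Suppose $p$ moves to $p'$, with $\psi$ increasing, while staying at least $\ell$ from the ends of $e$. It sweeps out a kite of area $-\Delta\omega-2\Delta\psi$, of which the disks of radius $\ell$ about the ends of $e$ cover $2(\cosh\ell-1)\Delta\psi$. So the uncovered area is $G(p)-G(p')$.

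Let $U\subset F$ be the set of points farther than $\ell$ from every center. We share it among the clusters. If $e$ is not small, the part of $U$ in its kite goes to the cluster containing $e$. If $e$ is a boundary side of a large triangle $T$ with circumcenter $o$, then $e^*$ contains the apex $p_e$ of the isosceles triangle with legs $\ell$ on the side of $T$, and the part of $U$ in the kite over $[p_e,o]$ goes to the cluster of $T$. This accounts for all of $U$. Adjacent kites meet along segments from centers to circumcenters, and such a segment meets $U$ only if its Delaunay cell consists of large triangles. So each component of $U$ goes to a single cluster. Let $U_H$ be the area that goes to $H$.

The values of $G$ at the circumcenter of $T$, summed over its compact sides, total $(\text{angle sum of }T)\cosh\ell-\pi$, whether or not $T$ is compact. Summing over $H$ gives
$$\Theta\cosh\ell-(t+c)\pi=\sum_e\big(\omega_e+\rho(\omega_e)\cosh\ell-\pi\big)-U_H.$$
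Substituting into the definition of $X$ and using (\ref{counts}), we obtain
\begin{equation}\label{formula}X=\sum_eJ(\omega_e)-2\chi_HJ(\pi)-c(3\alpha-2\beta)+U_H\sech\ell,\end{equation}
where $J(\omega)=\theta+\rho(\theta)-\rho(\omega)-\omega\sech\ell$ for $\theta=\min\{\omega,2\alpha\}$. Note that $J(\pi)=3\alpha-\pi\sech\ell$.

Put $\mu=1-\sech\ell=2(\kappa-1)/\kappa$, so $\mu>\kappa-1$. On $[\alpha,2\alpha]$ we have $J(\omega)=\mu\omega$. On $[2\alpha,\pi]$, $J'$ decreases from $\mu/2$ to $0$ by (\ref{rho prime}). So $J$ is strictly increasing and concave.

\smallskip\noindent\textit{The case $\chi_H=1$.} Here $c=0$ and $\nu=t+2$. The apex angles at the circumcenter of a compact triangle sum to $2\pi$. The two apex angles on an edge sum to at most $2\pi$, and the one on a boundary side $e$ is at most $\omega_e$. Hence $\sum\omega_e\geq2\pi(f-i)=2\pi$. By concavity $J$ lies above its chord on $[\alpha,\pi]$, which is the increasing function
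$$\omega\mapsto J(\pi)\frac\omega\pi+\gamma\left(1-\frac\omega\pi\right),\qquad\gamma=\frac{\alpha(\pi-3\alpha)}{\pi-\alpha}.$$
So (\ref{formula}) gives $X\geq(\nu-2)\gamma=t\gamma$. Now $\kappa-1=\int_\alpha^{\pi/3}2\sin x\,dx\leq(\pi-3\alpha)(\pi/3+\alpha)/3$, and $(\pi-\alpha)(\pi/3+\alpha)\leq4\pi^2/9$. Thus $\gamma\geq\frac{27}{4\pi^2}(\kappa-1)\alpha>\frac23(\kappa-1)\alpha$, proving (\ref{X}).

\smallskip\noindent\textit{The case $\chi_H\leq0$.} For $x\in[\ell,2\ell]$, let $W(x)$ be the area of the part of a horocyclic ideal triangle with compact side $x$ that is farther than $\ell$ from both finite vertices. In the upper half-plane, put these vertices at $(\pm\sinh(x/2),1)$ and the ideal vertex at $\infty$. Half of the region in question lies above a fixed circle, in a strip of width $\sinh(x/2)$ starting at the circle's axis. So $W$ is increasing. Computing with $G$ gives $W(\ell)=\alpha-2(\beta-\alpha)\cosh\ell$, that is,
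\begin{equation}\label{cusp}3\alpha-2\beta=\mu\alpha+W(\ell)\sech\ell.\end{equation}
For $x=\ell$ the lowest point of the region is the apex of the equilateral triangle on the compact side. Its height is $h=\cosh\ell+\sinh\ell\cos(\alpha/2)>\cosh r$, so $W(\ell)\leq2\sinh r/h$. With $W_0=2e^{-\ell}\sinh r$, this gives
$$(W(\ell)-W_0)\sech\ell\leq\frac{2\sinh r\sinh\ell\,(1-\cos(\alpha/2))}{h\,e^\ell\cosh\ell}\leq\frac{\alpha^2\sinh^2r}{2\cosh\ell}=\frac{\mu\alpha^2}4<\frac{\mu\alpha}3.$$

The horocycle circumscribing the Delaunay cell at a cusp passes through a center, so the cusp's parabolic translates it by at least $2\sinh r$. Points more than $\ell$ inside it lie in $U$. So $U$ contains the horoball neighborhood of area $W_0$ of each cusp; these are embedded and disjoint because $W_0<1$. Hence $U_H\geq cW_0$. Since $J(\omega_e)\geq\mu\alpha$ and $J(\pi)\geq2\mu\alpha$, equations (\ref{counts}), (\ref{formula}) and (\ref{cusp}) yield
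$$X\geq\mu\alpha\left(\nu-4\chi_H-\tfrac43c\right)=\mu\alpha\left(t-2\chi_H-\tfrac13c\right)\geq\mu\alpha\left(t-\tfrac13\right).$$
This completes the proof of (\ref{X}).

\smallskip Finally suppose $t=0$. Then every triangle of $H$ is a monogon. Two monogons glued together would form all of $F$ and give $\chi=0$, so $H$ is a single monogon, with side $x$ say. It has one finite vertex, where $\eps=-X$. By (\ref{formula}) and (\ref{cusp}), $X=J(\omega_x)-J(\alpha)+(W(x)-W(\ell))\sech\ell$. This is non-negative, and zero only if $x=\ell$.\end{proof}

\subsection{The bound} We now assemble the pieces.

\begin{proposition}\label{to scheme} A $k$-disk packing of $F$ of radius $r$ gives rise to a scheme of radius $r$. If this scheme is exact, then the centers are the vertices of a decomposition of $F$ into equilateral triangles, $n$ monogons, and the non-degenerate rhombi of the scheme, all of side $2r$.\end{proposition}

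\begin{proof} Add up the equations (\ref{model}) for the small triangles and the equations of Lemma \ref{cluster} for the clusters. Each of the two sides of a small edge $e$ contributes $-u_e/2$ at both ends of $e$, and $\phi(u_e)$ at one vertex. So $e$ contributes as a rhombus of weight $u_e$ does in (\ref{surplus}). The coefficients of $\alpha$ total $3(2(k-\chi)-n)$. Since the angle at each center is $2\pi$, we obtain data as in (\ref{surplus}) with $\sigma=-\eps$, where $\eps\in K$ is the sum of all the errors.

By (\ref{cone}), the positive surpluses total at least $\kappa$ times the total deficit. If $\eps\neq0$, finitely many transfers therefore remove all the deficits with something left over, and we get a scheme that is not exact.

If $\eps=0$ we already have an exact scheme. In this case the error of each small triangle and each cluster vanishes, since otherwise its coordinate sum would be negative. So every cluster is a monogon of side $\ell$. By Lemma \ref{small}, every compact edge longer than $\ell$ has length at most $L$ and is the common base of two isosceles triangles with legs $\ell$. Erase these edges, and cut any degenerate rhombus into two equilateral triangles.\end{proof}

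\begin{lemma}\label{extremal} Among all schemes there is one of largest radius. Every scheme of that radius is exact and has at most $k-1$ non-degenerate rhombi. Hence that radius is $R^k_{\chi,n}$.\end{lemma}

\begin{proof} A degenerate rhombus can be deleted by adding six in total to the $t_v$. Suppose a scheme has $m\geq k$ non-degenerate rhombi. Each $\sigma_v$ is a convex function of their $m$ weights, and $\sum\sigma_v$ is strictly convex. Choose a non-zero direction in which $\sigma_1,\dots,\sigma_{k-1}$ have zero derivative and $\sigma_k$ has non-negative derivative, and follow it until a rhombus degenerates. No surplus decreases, and some surplus increases. So every scheme can be reduced to one of the same radius with $m<k$, and the result is not exact if such a move was needed.

Schemes exist, by Proposition \ref{to scheme} applied to small disks. Summing (\ref{surplus}) and using (\ref{phi}) gives
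\begin{equation}\label{sum}\big(6(k-\chi)-3n\big)\alpha+2n\beta-2\pi k\ \geq\ 2\sum_{\text{rhombi}}(u-\phi(u))\ \geq\ 0,\end{equation}
so their radii are at most $r^k_{\chi,n}$. If $m<k$ then (\ref{angles}) bounds the $t_v$ below, and their sum is prescribed. So only finitely many choices of integers and labels occur, and by compactness there is a largest radius.

If a scheme has $\sigma_v>0$, then small transfers from $v$ make every surplus positive, after which $r$ can be increased slightly. So all schemes of largest radius are exact. By the first paragraph they have fewer than $k$ non-degenerate rhombi.\end{proof}

\begin{theorem}\label{bound}\Bound\end{theorem}

\begin{proof} The bound and the necessity of the condition follow from Proposition \ref{to scheme} and Lemma \ref{extremal}. Conversely, take a decomposition as in the statement, and put $R=R^k_{\chi,n}$. The vertices of a compact face are at least $2R$ apart, so the open disks of radius $R$ about them are disjoint. Each side is covered by the closed disks about its ends, so each open disk meets the face in a full sector. The same is true of a horocyclic ideal triangle, where the axis of symmetry separates the two disks. The sectors fit together to form $k$ disjoint embedded disks of radius $R$.\end{proof}

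\section{The two bounds compared}\label{comparison}

Here we determine when Theorem \ref{bound} improves on (\ref{old}), and work out the simplest case in which it does.

\begin{proposition}\label{compare} We have $R^k_{\chi,n}\leq r^k_{\chi,n}$, with equality if and only if $k$ divides both $6\chi$ and $n$.\end{proposition}

\begin{proof} By (\ref{sum}) the inequality holds, and equality holds exactly when there is an exact scheme with no rhombi. If $k$ divides $6\chi$ and $n$, we get one by taking all $t_v$ equal and all $n_v$ equal.

Conversely, suppose $t_v\alpha+2n_v\beta=2\pi$ for all $v$. If the pairs $(t_v,n_v)$ all agree then $k$ divides $n$ and $6\chi$. Otherwise two of them are linearly independent, so $\alpha$ and $\beta$ are rational multiples of $\pi$. Then $2\sin(\alpha/2)\in(0,1)$ is an algebraic integer. It equals $\sin\beta$, so all its Galois conjugates lie in $[-1,1]$. Its norm is thus a non-zero integer of absolute value less than one, which is absurd.\end{proof}

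\begin{example}[Two disks] Let $k=2$ and let $n$ be odd. A scheme of radius $R^2_{\chi,n}$ then has exactly one non-degenerate rhombus, whose weight we may take to be $u\leq u_0$. Its net contribution to (\ref{surplus}) is positive at some vertex, since otherwise deleting it would leave a surplus. If it contributed $(\phi(u)-2u,\ \phi(u))$ or $(-u,\ 2\phi(u)-u)$, then replacing it with a transfer of weight $u-\phi(u)/2$ or $u/2$ would leave a surplus, because $\phi'<1$. So its tails are at one vertex and its heads at the other. Therefore $R^2_{\chi,n}$ is the largest $r$ satisfying one of the equations
$$\rho(\pi-t_1\alpha/2-n_1\beta)=\pi-t_2\alpha/2-n_2\beta\in[\alpha,2\alpha],\qquad t_1+t_2=6(1-\chi)-3n,\quad n_1+n_2=n.$$\end{example}

\section{Surfaces attaining the bound}\label{examples}

In this section we prove Theorem \ref{attained}. A \textit{realization} of a scheme is a closed, connected surface with $k$ vertices $1,\dots,k$, glued from triangles, one-sided faces and the scheme's rhombi. We require that vertex $v$ meets $t_v$ triangle corners, $n_v$ one-sided faces, and exactly those rhombus corners labeled $v$. There are then $2(k-\chi)-n-2m$ triangles, and Euler's formula shows that the surface has Euler characteristic $\chi+n$.

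\begin{lemma}\label{geometric} If an exact scheme of radius $R^k_{\chi,n}$ has a realization $\Sigma$, then $\Sigma$ less $n$ points has a hyperbolic structure with a $k$-disk packing of that radius.\end{lemma}

\begin{proof} Replace the faces by equilateral triangles, cusped monogons and the given rhombi, and glue their sides isometrically. By exactness the angle at each vertex is $2\pi$, so the result is a hyperbolic surface. It is complete because the monogons are. The proof of Theorem \ref{bound} supplies the packing.\end{proof}

We next show that any scheme with enough triangles can be realized. Let $c_v$ be the number of rhombus corners labeled $v$.

\begin{proposition}\label{realize} A scheme with $t_v\geq8c_v+3n_v+40$ for all $v$ has a non-orientable realization. If $\chi+n$ is even it also has an orientable one.\end{proposition}

\begin{proof} By a \textit{loop at $v$} we mean a boundary component made of one edge and one vertex, labeled $v$. Each one-sided face has one loop. To the four sides of each rhombus glue alternate sides of an octagon, forming a sphere with four holes, with one loop at each corner of the rhombus. Triangulate the octagon by cutting off four alternate corners and adding a diagonal. This uses four or five triangle corners at each corner of the rhombus.

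We now attach a triangulated polygon $\Pi_v$ for each of $v=1,\dots,k$ in turn. For $v<k$, it will create one new loop at $v+1$ and use at most $14$ triangle corners there. So when we reach $v$ there are $j\leq c_v+n_v+1$ loops at $v$, and the number $e$ of triangle corners still needed at $v$ satisfies $e\geq t_v-5c_v-14\geq\max\{26,3j\}$.

Suppose $v<k$. Choose integers $3\leq i\leq14$ and $g\geq0$ with $e+i=3(j+1)+12g$. Let $\Pi_v$ have $N=3+j+4g$ sides, with boundary word
$$x\,y\,x^{-1}\ z_1\cdots z_j\ [a_1,b_1]\cdots[a_g,b_g].$$
Glue the sides bearing the same letter, and glue $z_1,\dots,z_j$ to the loops at $v$ so that the result is orientable. The side $y$ becomes a loop, which we label $v+1$. All other corners of $\Pi_v$ are identified to a single vertex, $v$.

Since $e\geq2i-3$ we have $i\leq N-1$. So $\Pi_v$ has a triangulation with exactly $i$ triangle corners at the two ends of $y$. Indeed, we may cut off one end by a diagonal and give the other end any number from $1$ to $N-3$ of the remaining triangles. This leaves $3(N-2)-i=e$ corners at $v$, as required.

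For $v=k$, the number $e$ is a multiple of three because $\sum t_v$ is. Let $\Pi_k$ be a triangulated polygon with $N=e/3+2>j$ sides, and glue $j$ consecutive sides to the loops at $k$, again orientably. The total number of sides of all faces is $3(2(k-\chi)-n-2m)+4m+n$, which is even, so $N-j$ is even. Gluing the remaining sides by the word $a_1a_1a_2a_2\cdots$ gives a non-orientable realization. It is a connected sum of an orientable surface and $(N-j)/2$ projective planes. If $\chi+n$ is even then $(N-j)/2$ is even, and gluing by a product of commutators instead gives an orientable realization.\end{proof}

\begin{theorem}\label{attained}\Attained\end{theorem}

\begin{proof} Take an exact scheme of radius $R^k_{\chi,n}$ with $m\leq k-1$ rhombi, so that $c_v\leq4k-4$. Each rhombus angle lies in $[\alpha,2\alpha]$, and $2\beta\in[2\alpha,3\alpha]$. Summing the equalities (\ref{angles}) gives
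$$\frac{2\pi k}\alpha\geq\sum t_v+2n+4m\geq-6\chi-n\geq k(40k+6n).$$
Therefore $t_v\geq2\pi/\alpha-3n_v-2c_v\geq8c_v+3n_v+40$. Apply Proposition \ref{realize} and Lemma \ref{geometric}.\end{proof}

\section{Closed surfaces and the Euclidean algorithm}\label{algorithm}

In this section $n=0$ and $k$ does not divide $6\chi$. We find the best scheme by splitting each rhombus into two halves and letting these move independently.

An \textit{arc} has a weight $u\in[0,\alpha]$, one tail and one head. A \textit{network} of radius $r$ consists of finitely many arcs between the vertices $1,\dots,k$, together with integers $d_v$ summing to $6(k-\chi)$, such that (\ref{surplus}) holds. Thus schemes correspond to networks whose arcs come in pairs of equal weight. The proof of Lemma \ref{extremal} applies to networks, with arcs in place of rhombi. So there is a largest radius of a network, and every network of that radius is exact.

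An arc $v\to w$ of weight $u$ may be replaced by an arc $w\to v$ of weight $\alpha-\phi(u)$, if we also lower $d_v$ and raise $d_w$ by one. This changes no surplus. So we may \textit{normalize} a network to have all weights in $(0,u_0]$. On $[0,u_0]$ the function $\eta(u)=u-\phi(u)$ is strictly increasing.

If the iteration (\ref{euclid}) closes up then it builds an exact network, the \textit{Euclidean network}. Begin with $i=s$ \textit{sources}, which have $d_v=q+1$ and an amount $a$ to give, and $j=k-s$ \textit{sinks}, which have $d_v=q$ and need an amount $b$. When $i<j$, join each source to a different sink by an arc of weight $\phi^{-1}(b)$, and retire those sinks. When $i>j$, join a different source to each sink by an arc of weight $a$, and retire those sources. When $i=j$, match the sources with the sinks.

\begin{proposition}\label{greedy} At the largest radius of a network the iteration (\ref{euclid}) closes up, and every normalized network of that radius is the Euclidean network, up to relabeling. Hence that radius is $E^k_\chi$.\end{proposition}

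\begin{proof} Fix a normalized network of the largest radius. No modification can make one surplus positive while keeping the others zero. We will use this repeatedly.

\begin{claim} No vertex is both a head and a tail.\end{claim}

Deleting an arc from a vertex to itself creates a surplus. So suppose there are distinct arcs $v\to w$ and $w\to w'$, of weights $x$ and $y$. If $\phi(x)\geq y$, replace them by $v\to w'$ of weight $y$ and $v\to w$ of weight $x-y$. Since $\phi'<1$, this creates a surplus at $w$. If $\phi(x)<y$, replace them by $v\to w'$ of weight $x$ and $w\to w'$ of weight $y-\phi(x)$. This creates a surplus at $w'$. The claim follows.

\smallskip We need two operations. Suppose a modification has left $v$ with a deficit $\Delta$, at most the total weight of the arcs leaving $v$. To \textit{move tails} from $v$ to $v'$, reattach these arcs to $v'$ one at a time until $v$ is balanced. The last arc, of weight $y$, is split into two arcs with the same head: one of weight $y'<y$ that stays at $v$, and one of weight $y''$ that moves, where $\phi(y')+\phi(y'')=\phi(y)$. Then $y-y'\leq\Delta$, and the cost to $v'$ is $\Delta+S(y',y'')$, where
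$$S(y',y'')=y'+y''-\phi^{-1}\big(\phi(y')+\phi(y'')\big).$$
Dually, if $w$ has a surplus $\Delta$, at most the total that it receives, we can \textit{move heads} from $w$ to $w'$. This time we split the last weight as $y=y'+y''$, with $y'<y$ staying. Then $\phi(y)-\phi(y')\leq\Delta$, and $w'$ gains $\Delta-S^*(y',y'')$, where
$$S^*(y',y'')=\phi(y'+y'')-\phi(y')-\phi(y'').$$
By strict convexity of $\phi$, both $S$ and $S^*$ increase in each variable, strictly so when the other is positive. In both operations the loss $S$ or $S^*$ equals $\eta(y')+\eta(y'')-\eta(y)$, which is less than $\eta(y)$.

\begin{claim} Every vertex has $|d_v\alpha-2\pi|<\alpha$.\end{claim}

Suppose $d_v\alpha-2\pi\geq\alpha$. Let $v\to w$ be a heaviest arc leaving $v$, with weight $x$. Delete it, lower $d_v$ by one and raise $d_w$ by one. Now $v$ has deficit $\alpha-x$ and $w$ has surplus $\alpha-\phi(x)$. Moving tails from $v$ to $w$ leaves $w$ with surplus $\eta(x)-S(y',y'')>0$, a contradiction. If instead $d_w\alpha-2\pi\leq-\alpha$, make the same change using a heaviest arc $v\to w$ entering $w$. Moving heads from $w$ to $v$ then leaves $v$ with surplus $\eta(x)-S^*(y',y'')>0$. This proves the claim.

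\smallskip So the $d_v$ take two consecutive values, which must be $q$ and $q+1$, and we are at the start of (\ref{euclid}). Suppose inductively that the arcs not yet accounted for run from $i$ sources, each giving $a>0$, to $j$ sinks, each receiving $b>0$.

\begin{claim} If $\phi(a)\geq b$ then each source is the tail of an arc of weight $\phi^{-1}(b)$. If $\phi(a)\leq b$ then each sink is the head of an arc of weight $a$.\end{claim}

Assume $\phi(a)\geq b$, and let $v\to w$ be a heaviest remaining arc leaving $v$, with weight $x$. Suppose another remaining arc $v'\to w$ has weight $z$. Replace the two by one arc $v\to w$ of weight $x'=\phi^{-1}(\phi(x)+\phi(z))\leq a$. If $v'=v$ this creates a surplus. Otherwise $v$ has deficit $x'-x$ and $v'$ has surplus $z$. Moving tails from $v$ to $v'$ leaves $v'$ with surplus $S(x,z)-S(y',y'')$. Since $y\leq x$ and $y-y'\leq x'-x$, strict convexity gives
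$$\phi(y'')=\phi(y)-\phi(y')<\phi(x')-\phi(x)=\phi(z).$$
So $y'<x$ and $y''<z$, and this surplus is positive, a contradiction. Hence $\phi(x)=b$.

Assume $\phi(a)\leq b$, and let $v\to w$ be a heaviest remaining arc entering $w$, with weight $x$. If another remaining arc $v\to w'$ has weight $z$, replace the two by one arc $v\to w$ of weight $x+z\leq a$. If $w'=w$ this creates a surplus. Otherwise move heads from $w$ to $w'$. As $y\leq x$ and $\phi(y)-\phi(y')\leq\phi(x+z)-\phi(x)$, we again have $y''<z$. So $w'$ is left with surplus $S^*(x,z)-S^*(y',y'')>0$. This proves the claim.

\smallskip If $\phi(a)>b$, each source fills a sink of its own and has something left, so $i<j$. Likewise $\phi(a)<b$ forces $i>j$, and $\phi(a)=b$ forces $i=j$. In each case the claim produces exactly the next set of arcs of the Euclidean network. The proposition follows by induction.\end{proof}

\begin{theorem}\label{closed}\Closed\end{theorem}

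\begin{proof} A scheme gives a normalized network in which each weight occurs an even number of times, and any such network gives a scheme. By Proposition \ref{greedy}, $R^k_{\chi,0}\leq E^k_\chi$, with equality exactly when the Euclidean network has this property.

The weight used at each step of its construction is $\min\{a,\phi^{-1}(b)\}$. It is constant along a run of steps of the same kind, it drops strictly from one run to the next, and the final step repeats the weight of the step before, if there is one. So the weights have multiplicities $k_{h-1}-k_{h+1}$ for $1\leq h\leq p$. This gives the parity condition. If $k$ is even then so are $s$ and all the $k_h$.

There are $\lambda-1$ steps, and each adds at most one arc at any vertex, so $c_v\leq\lambda-1$. If $-\chi\geq(2\lambda+4)k$ then $q\geq12\lambda+30$, and $t_v\geq q-2c_v\geq8c_v+40$. Apply Proposition \ref{realize} and Lemma \ref{geometric}.\end{proof}

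\begin{example}\label{not sharp} Some hypothesis on the genus is needed. For $\chi=-4$ and $k=22$ we have $q=7$ and $s=2$. Each source of the Euclidean network has $d_v=8$ and is the tail of ten arcs, so $t_v<0$. By Theorem \ref{bound} and Proposition \ref{greedy}, no surface attains $R^{22}_{-4,0}$.\end{example}

For five disks, on the other hand, a hyperelliptic construction works in every genus. When $5$ divides $g-1$ the optimal radius is $r^5_{2-2g,0}$, by \cite{DeB}. The other cases are as follows.

\begin{theorem}\label{five} Let $g\geq2$, write $12g+18=5q+s$ with $0<s<5$, and put $\theta=2\pi-(q-1)\alpha$. The largest radius of a five-disk packing of a closed, orientable hyperbolic surface of genus $g$ is the largest $r$ that satisfies the equation below with all arguments of $\rho$ in $[\alpha,2\alpha]$:
\begin{align*}
s=1:&\qquad 4\rho(\theta)+(q-7)\alpha=2\pi,\\
s=2:&\qquad \rho(\theta)+\rho\big(\pi-(q-2)\alpha/2\big)+(q-3)\alpha=2\pi,\\
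s=3:&\qquad \rho(\theta)+\rho\big(\pi-(q-3)\alpha/2\big)+(q-2)\alpha=2\pi,\\
s=4:&\qquad 4\rho(\theta)+(q-4)\alpha=2\pi.\end{align*}\end{theorem}

\begin{proof} The sequence of remainders is $4,1,0$ or $3,2,1,0$. So by Theorem \ref{closed} the Euclidean network gives a scheme of radius $R^5_{2-2g,0}$ with two rhombi. The displayed equation says that a scheme with these labels and integers is exact, so its largest solution is $R^5_{2-2g,0}$. By Lemma \ref{geometric} it remains to find an orientable realization.

The scheme has an involution that exchanges the opposite corners of each rhombus, fixes one vertex and exchanges the other four in pairs. List $t_v$ for each of the two pairs, followed by $t_v/2$ for the fixed vertex. For $s=1,2,3,4$ we get
$$\left(q-1,q-1,\tfrac{q-7}2\right),\quad\left(q-1,q-3,\tfrac{q-2}2\right),\quad\left(q-1,q-2,\tfrac{q-3}2\right),\quad\left(q-1,q-1,\tfrac{q-4}2\right).$$
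In each case the entries sum to $6g+3$, so they are integers. The least possible values of $q$ are $13$, $8$, $15$ and $10$ respectively, so they are at least three.

Subtracting $(2,2,2)$ leaves a non-negative triple with sum $3j$, where $j=2g-1\geq3$, whose entries are at most $q-3\leq2j$. Any such triple is a sum of $j$ permutations of $(2,1,0)$. Indeed, subtracting $(j,j,j)$ gives a point of the triangular lattice at most $j$ steps from the origin, and such a point is the end of a walk of exactly $j$ steps.

Now double a triangle to form a sphere with three vertices. For each of the two rhombi, slit the edge joining the vertices that correspond to its corners and insert a digon. For each of the $j$ summands, with entry $2$ at $v$ and $1$ at $w$, slit an edge $vw$ and insert a triangle with corners $v,v,w$, folding its third side in half. The result is still a sphere, and the listed triple counts the triangle corners at its vertices. Take its double cover branched over the $j$ fold points, the centers of the two digons and the third vertex. There are $2g+2$ branch points, so the cover is orientable of genus $g$. The digons lift to the two rhombi, and the cover realizes the scheme.\end{proof}

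\end{document}
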